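\documentclass[10pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\bk}{{\bf k}}
\newcommand{\bF}{{\bf F}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bsig}{\boldsymbol{\sigma}}
\newcommand{\bkap}{\boldsymbol{\kappa}}

\begin{document}
\title{\large \bf Optical Orientation with One Spin per Photon
\\
under Intra-Subband Transitions in QWs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:}

It is shown that intra-subband absorption of circularly polarized radiation in
quantum wells (QWs) can orient spins as efficiently as direct inter-subband
absorption. In a clean parabolic subband with a weak $k$-cubic spin splitting,
carrier-carrier collisions allow a photon to be absorbed only together with a
spin flip. For heavy holes with Rashba splitting this gives exactly one spin
per photon at any interaction strength and temperature. The same value is
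approached in a degenerate, weakly interacting electron gas. The hole problem
is treated to all orders in the radiation field, and the spin chemical
potential is found to saturate at twice the photon energy. For Drude
absorption assisted by static defects, a closed expression is derived for the
spin generated within a single subband.

\section{Introduction}

Circularly polarized light transfers angular momentum to carrier spins in
semiconductors~\cite{Meier}. Tarasenko et al.~\cite{T03} showed that this
remains true at photon energies far below the gap, where only one type of
carrier is involved. Such monopolar orientation is characterized by the spin
$s$ generated per absorbed photon, defined by
\begin{equation}\label{def}
\dot S = s\,(\eta I/\hbar\omega)\,P_{circ}\:.
\end{equation}
Here $S$ is the spin density along the QW normal $z$, $\eta$ is the
absorbance, and $I$, $\omega$ and $P_{circ}$ are the intensity, frequency and
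helicity of the radiation. They found $s=1$ for direct inter-subband
transitions but only $s\simeq10^{-6}$ for intra-subband (Drude-like)
transitions. In their theory the processes that stay within one subband
conserve spin, and the orientation comes from virtual states in the valence
band. This mechanism is worked out in detail in Ref.~\cite{IT}.

Other intra-subband mechanisms are known. Spin-dependent scattering followed
by precession orients spins in a linearly polarized field~\cite{T06}. Its
estimated efficiency is 1~eV$^{-1}$, or $10^{-2}$ per photon of 10~meV. A
spatially random Rashba coupling allows spin injection by an ac field over a
broad frequency range~\cite{Dugaev}. The stationary spin induced by circularly
polarized light in a disordered gas with $k$-linear Rashba splitting was
calculated by Edelstein~\cite{Edelstein} and, recently, by Hasan, Dzero and
Setty~\cite{Hasan}. All these mechanisms are single-particle ones.

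In this paper we show that intra-subband absorption can reach $s=1$. We build
on two known facts. Carrier-carrier collisions in a parabolic band cause no
absorption~\cite{Kohn}, and spin-orbit coupling lifts this prohibition, as
Farid and Mishchenko~\cite{Farid} showed for the conductivity of a Rashba gas.
We find that for $k$-cubic splitting the resulting absorption consists
entirely of spin flips, with a direction selected by the helicity. We then
extend this result to arbitrary intensity. Finally we solve the opposite case,
in which scattering by defects dominates.

\section{Theoretical model}

We consider the lowest subband of a (001)-grown QW at normal incidence with
$P_{circ}=1$. We put $\hbar=k_B=1$, write $\sum_\bk=\int d^2k/(2\pi)^2$, and
use $X_\pm=X_x\pm iX_y$ for in-plane vectors. The Hamiltonian is
\begin{equation}\label{H}
H=\sum_i\left[\varepsilon(\bk_i+{\bf a})+{\bf h}(\bk_i+{\bf a})\cdot\bsig_i
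+U({\bf r}_i)\right]+\hat V\:,
\end{equation}
where $\varepsilon=k^2/2m$, $U$ is the potential of defects, and $\hat V$ is a
spin-independent pair interaction with Fourier transform $V(q)$. The radiation
exerts the force $\bF=\dot{\bf a}$, where $a_\pm=ae^{\pm i\omega t}$ and
$a=F/\omega$.

The spin-orbit field ${\bf h}$ lies in the QW plane, so that
${\bf h}\cdot\bsig=h_-\sigma^++h_+\sigma^-$ with
$\sigma^\pm=(\sigma_x\pm i\sigma_y)/2$. Its general form up to third order is
\begin{equation}\label{h}
h_-=c_0k_-^3+c_1k_-^2k_++c_2k_-k_+^2+c_3k_+^3
+(\mbox{terms linear in }\bk)\:.
\end{equation}
Two cases are of main interest~\cite{Winkler}. For heavy holes with Rashba
splitting $h_-=i\lambda k_-^3$, and $\bsig/2$ is the pseudospin of the states
$\pm3/2$. For electrons the Dresselhaus term
$\gamma(\sigma_xk_xk_y^2-\sigma_yk_yk_x^2)$ gives $c_2=-c_0=\gamma/4$ and
$c_1=c_3=0$.

All rates are calculated to the leading, second order in ${\bf h}$. Thus the
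spin splitting is assumed small compared with $\omega$ and with the collision
rates, and there are no direct transitions between the spin branches.
Nonparabolicity and spin-dependent corrections to $U$ and $\hat V$ are not
included.

\section{Transitions assisted by carrier-carrier collisions}

Let $U=0$ and let the gas be an unpolarized isotropic fluid. We show that at
low intensity, for any interaction strength and temperature $T$, and at any
frequency at which the gas absorbs,
\begin{equation}\label{s}
s=\frac{G_+-G_-}{G_++G_-}\:,\qquad
\begin{aligned}
G_+&=(9|c_0|^2+|c_2|^2)K_2+4|c_1|^2K_\varepsilon\:,\\
G_-&=(9|c_3|^2+|c_1|^2)K_2+4|c_2|^2K_\varepsilon\:.
\end{aligned}
\end{equation}
Here $K_2(\omega)$ and $K_\varepsilon(\omega)$ are non-negative equilibrium
spectral functions, defined below. The $k$-linear terms do not enter. In
particular,
\begin{equation}\label{s1}
s=1\quad\mbox{(heavy holes)}\:,\qquad
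s=\frac{5K_2-2K_\varepsilon}{5K_2+2K_\varepsilon}\quad\mbox{(electrons)}\:.
\end{equation}

To derive Eq.~(\ref{s}), note that the field enters the kinetic energy only
through ${\bf a}\cdot\sum_i\bk_i/m$ and a $c$-number. At $U=0$ the total
momentum commutes with $H$. A time-dependent translation therefore removes
these terms exactly and leaves the others unchanged, which gives
\begin{equation}\label{H2}
H=H_0+\sum_n\left(B_ne^{-in\omega t}+\mbox{h.c.}\right)\:,\qquad
\sum_nB_ne^{-in\omega t}=\sum_ih_-(\bk_i+{\bf a})\,\sigma_i^+\:.
\end{equation}
Here $H_0=\sum_i\varepsilon(\bk_i)+\hat V$ describes the interacting gas
without radiation or spin splitting. Every $B_n$ raises the total spin $S_z$
by one.

Let $|j\rangle$ be the exact eigenstates of $H_0$ and $S_z$. We take them to
be occupied with probabilities $w_j\propto\exp[-(E_j-\mu_sS_{z,j})/T]$, where
the spin chemical potential $\mu_s=\mu_\uparrow-\mu_\downarrow$ is kept for
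use in the next section. For a sample of large area ${\cal A}$ define
\begin{equation}\label{K}
K[B](\Omega)=\frac{2\pi}{\cal A}\sum_{jj'}w_j\,
|\langle j'|B|j\rangle|^2\,\delta(E_{j'}-E_j-\Omega)\:.
\end{equation}
By the golden rule, $K[B_n](n\omega)$ is the rate of transitions that raise
the spin by one and the energy by $n\omega$. The reverse transitions have the
same squared matrix elements, and $w_{j'}/w_j=e^{(\mu_s-n\omega)/T}$. The net
rates, the spin generation and the absorbed power are therefore
\begin{equation}\label{R}
R_n=K[B_n](n\omega)\left[1-e^{(\mu_s-n\omega)/T}\right]\:,\qquad
\dot S=\sum_nR_n\:,\qquad \eta I=\omega\sum_nnR_n\:.
\end{equation}
No expansion in $\hat V$ or in $a$ has been made so far.

At $\mu_s=0$ one has $R_0=0$, so only $n=\pm1$ contribute in order $a^2$. The
$k$-linear terms add to $B_{\pm1}$ multiples of $\sum_i\sigma_i^+$. This
operator commutes with $H_0$ and cannot change the energy. The cubic terms
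give
\begin{equation}\label{B}
\begin{aligned}
B_1&=a\sum_i(3c_0k_-^2+2c_1k^2+c_2k_+^2)_i\,\sigma_i^+\:,\\
B_{-1}&=a\sum_i(c_1k_-^2+2c_2k^2+3c_3k_+^2)_i\,\sigma_i^+\:.
\end{aligned}
\end{equation}
We denote
\[
K_l=K\Big[\sum_ik_{i-}^l\sigma_i^+\Big]\:,\qquad
K_\varepsilon=K\Big[\sum_ik_i^2\sigma_i^+\Big]\:.
\]
The Hamiltonian $H_0$ is invariant under rotations and reflections of the
orbital variables alone. Hence the three terms in each line of Eq.~(\ref{B})
do not interfere, and $k_+^2$ has the same spectral function as $k_-^2$.

At $\mu_s=0$, Eq.~(\ref{K}) gives
$K[B](-\omega)=e^{-\omega/T}K[B^\dagger](\omega)$, and a spin rotation allows
$\sigma^-$ in $B^\dagger$ to be replaced by $\sigma^+$. It follows that
\begin{equation}\label{R1}
R_{\pm1}=\pm a^2G_\pm\,(1-e^{-\omega/T})\:.
\end{equation}
Since $s=(R_1+R_{-1})/(R_1-R_{-1})$, this proves Eq.~(\ref{s}). For heavy
holes $B_{-1}=0$, so every absorbed photon raises the spin.

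We now evaluate the spectral functions for a weak screened interaction and
$\omega$ above the collision rate. An operator $B=\sum_iu(\bk_i)\sigma_i^+$
commutes with the kinetic energy. In Eq.~(\ref{K}) it can therefore be
replaced by $[\hat V,B]/\omega$, after which free-carrier states may be used.
For the collision
$(1\!\downarrow,2\!\downarrow)\to(3\!\uparrow,4\!\downarrow)$ with
$\bk_4=\bk_1+\bk_2-\bk_3$, the matrix element of $[\hat V,B]$ is
\begin{equation}\label{M}
M=V_d\,(u_1-u_3)-V_x\,(u_2-u_3)\:,
\end{equation}
where $u_j=u(\bk_j)$, $V_d=V(|\bk_1-\bk_3|)$ and $V_x=V(|\bk_2-\bk_3|)$. For
$(3\!\downarrow,4\!\uparrow)\to(1\!\uparrow,2\!\uparrow)$ it is $-M$. Counting
each pair of parallel spins once, we have
\begin{equation}\label{Born}
K(\omega)=\frac{\pi}{\omega^2}\sum_{\bk_1\bk_2\bk_3}|M|^2
\left[f_1f_2\tilde f_3\tilde f_4\,\delta(D-\omega)
+f_3f_4\tilde f_1\tilde f_2\,\delta(D+\omega)\right]\:,
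\end{equation}
where $f_j$ are Fermi functions, $\tilde f=1-f$, and
$D=\varepsilon_3+\varepsilon_4-\varepsilon_1-\varepsilon_2$.

Consider first a degenerate gas, in which $\omega$ and $T$ are small compared
with the Fermi energy $E_F$. For each term of Eq.~(\ref{Born}) the energy
integrals give the standard factor
$\omega(\omega^2+4\pi^2T^2)/[6(1-e^{-\omega/T})]$. It remains to average
$|M|^2\delta(\varepsilon_4-E_F)$ over three directions on the Fermi circle,
where $\varepsilon_4-E_F=(\bk_1-\bk_3)\cdot(\bk_2-\bk_3)/m$.

The roots are $\bk_3=\bk_1$, $\bk_3=\bk_2$ and $\bk_2=-\bk_1$. Each has the
weight $m/(2\pi k_F^2|\sin\theta|)$, where $\theta$ is the remaining relative
angle. Let $V_\theta=V(2k_F|\sin(\theta/2)|)$. For $u=k_-^2$ the values of
$|M|^2/(4k_F^4\sin^2\theta)$ at the roots are $V_\theta^2$, $V_\theta^2$ and
$(V_\theta-V_{\pi-\theta})^2$. With $\nu=m/2\pi$ we obtain
\begin{equation}\label{tau2}
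\begin{aligned}
K_2\,(1-e^{-\omega/T})&=\frac{2\nu k_F^4}{\omega\tau_2}\:,\\
\frac1{\tau_2}&=\nu^2\,\frac{\omega^2+4\pi^2T^2}{6E_F}
\int_0^{2\pi}\frac{d\theta}{2\pi}\,|\sin\theta|
\left[2V_\theta^2+(V_\theta-V_{\pi-\theta})^2\right]\:.
\end{aligned}
\end{equation}
Together with Eq.~(\ref{R1}) this gives the absolute generation rate and shows
that it is nonzero.

For $u=k^2$ the differences in Eq.~(\ref{M}) are only of order $mw$, where
$w=\max(\omega,T)$, while the weight $1/|\sin\theta|$ produces the usual
logarithm. Thus $K_\varepsilon\ll K_2$, and for degenerate electrons
\begin{equation}\label{sdeg}
s=1-O\!\left[(w/E_F)^2\ln(E_F/w)\right]\:.
\end{equation}

In a nondegenerate gas put $\bk_{1,2}={\bf Q}/2\pm\bkap$ and
$\bk_3={\bf Q}/2+\bkap'$, and let
${\bf X}=V_d(\bkap-\bkap')+V_x(\bkap+\bkap')$. For $u=k_-^2$ and $u=k^2$,
respectively,
\[
M=Q_-X_-+(V_d-V_x)(\kappa_-^2-\kappa_-'^{\,2})\:,\qquad
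M={\bf Q}\cdot{\bf X}+(V_d-V_x)(\kappa^2-\kappa'^{\,2})\:.
\]
The Boltzmann weights do not depend on the direction of ${\bf Q}$. Averaging
over it removes the cross terms in $|M|^2$ and turns the squares of the first
terms into $Q^2X^2$ and $Q^2X^2/2$. Since also
$|\kappa_-^2-\kappa_-'^{\,2}|\geq|\kappa^2-\kappa'^{\,2}|$, we get
$K_\varepsilon\leq K_2$. Therefore $s\geq3/7$ for nondegenerate electrons. For
a short-range interaction $V_d=V_x$, so that $K_\varepsilon=K_2/2$ and
$s=2/3$.

In a real sample these transitions compete with ordinary Drude absorption.
Suppose that the momentum relaxation time $\tau_p$ is much longer than both
$1/\omega$ and the carrier-carrier collision time. To lowest order the two
rates then add. The Drude channel absorbs photons at the rate
$n_sa^2/(m\omega\tau_p)$, where $n_s$ is the carrier density, and generates no
spin. For degenerate holes $n_s=\nu k_F^2/m$, and Eqs.~(\ref{R1}) and
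(\ref{tau2}) give
\begin{equation}\label{real}
s=\frac{x}{1+x}\:,\qquad
x=\frac98\left(\frac{\Delta}{E_F}\right)^2\frac{\tau_p}{\tau_2}\:,
\end{equation}
where $\Delta=2\lambda k_F^3$ is the spin splitting. For degenerate electrons
$x=\frac54(\gamma mk_F)^2\tau_p/\tau_2$.

As an illustration, assume $\tau_p/\tau_2=30$. Holes with $\Delta/E_F=0.1$
then have $s\approx0.25$. For GaAs electrons with $\gamma=11$~eV\,\AA$^3$,
$m=0.067m_0$ and $n_s=2\cdot10^{11}$~cm$^{-2}$, one has
$\gamma mk_F\approx1.1\cdot10^{-3}$ and $s\approx4\cdot10^{-5}$. Values of
order unity should therefore be sought in high-mobility $p$-type QWs.

\section{Spin orientation at high intensity}

For heavy holes at $U=0$, Eq.~(\ref{R}) can be used at arbitrary amplitude and
spin polarization. Expanding $i\lambda(k_-+ae^{-i\omega t})^3$ gives only the
harmonics $n=0,1,2,3$. The last is proportional to $\sum_i\sigma_i^+$ and does
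not absorb. The others yield
\begin{equation}\label{Rn}
\begin{aligned}
R_0&=\lambda^2K_3(0)\left[1-e^{\mu_s/T}\right]\:,\\
R_1&=9\lambda^2a^2K_2(\omega)\left[1-e^{(\mu_s-\omega)/T}\right]\:,\\
R_2&=9\lambda^2a^4K_1(2\omega)\left[1-e^{(\mu_s-2\omega)/T}\right]\:.
\end{aligned}
\end{equation}
The term $R_0$ is the D'yakonov--Perel' relaxation controlled by
carrier-carrier collisions~\cite{Glazov}. Because all three rates are
proportional to $\lambda^2$, collisions keep the gas in quasi-equilibrium with
slowly varying $T$ and $\mu_s$. We assume that the $K_l$ are finite, positive
and continuous in these variables, as in a normal fluid.

In an unpolarized gas $s=(R_1+R_2)/(R_1+2R_2)$, which is at least $1/2$ at any
intensity. Further, $\dot S>0$ for $\mu_s\leq0$ and $\dot S<0$ for
$\mu_s\geq2\omega$. At a given carrier temperature a stationary spin therefore
exists, and every stationary solution obeys
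\begin{equation}\label{bound}
0<\mu_s<2\omega\:,\qquad \mu_s=2\omega-O(a^{-2})\quad\mbox{as }a\to\infty\:.
\end{equation}
The second relation follows on dividing $R_0+R_1+R_2=0$ by $\lambda^2a^4$. The
constant $\lambda$ cancels and only sets the time needed to reach this state.
At saturation the radiation acts like a Zeeman splitting $2\omega$. This is
analogous to the rotating-frame field of laser-driven quantum
magnets~\cite{Takayoshi}.

Heating by the spin-flip transitions does not prevent a large polarization. In
an isolated gas with energy density ${\cal E}$, Eq.~(\ref{R}) gives
\[
\frac{d}{dt}({\cal E}-2\omega S)=-\omega(2R_0+R_1)\:.
\]
For $a\to\infty$ and times proportional to $1/(\lambda^2a^4)$, the terms $R_0$
and $R_1$ drop out and ${\cal E}-2\omega S$ is conserved. Along this line the
entropy is a concave function of $S$ with derivative $(2\omega-\mu_s)/T$,
which has the sign of $\dot S=R_2$. The gas thus relaxes to $\mu_s=2\omega$.

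Let the interaction be weak and $\omega$ much larger than the initial energy
per carrier. The final gas is then nondegenerate, with ${\cal E}=n_sT$ and
polarization ${\cal P}=2S/n_s=\tanh(\mu_s/2T)$. The conservation law gives
$T=\omega{\cal P}$, and hence
\begin{equation}\label{P}
{\cal P}=\tanh(1/{\cal P})\:,\qquad {\cal P}\approx0.83\:.
\end{equation}
This plateau contains no material parameter and lasts until $R_0$ and $R_1$
heat the gas further. It is a limit of the clean model, with $\lambda\to0$
taken before $a\to\infty$, and is not an estimate for existing samples.

\section{Transitions assisted by static defects}

We turn to the opposite case, $\hat V=0$. Let the elastic scattering rate have
the Born form $W(|\bk-\bk'|)\,\delta(\varepsilon-\varepsilon')$, and let
$\Gamma_l(k)$ be the relaxation rate of the harmonic $e^{il\varphi}$, where
$\varphi$ is the polar angle of $\bk$. Thus $\Gamma_0=0$ and
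$\Gamma_{\pm1}=1/\tau_p$. The frequency and these rates are taken small
compared with the carrier energy, so that the Boltzmann equation applies.

Write $h_+=\sum_lb_l(k)e^{il\varphi+i\chi_l}$ with odd $l$, real $b_l$ and
constant phases $\chi_l$. This covers both the hole and the electron case of
Sec.~2. We show that, to first order in the intensity and at any
$\omega\tau_p$,
\begin{equation}\label{imp}
\dot S=\frac{\omega F^2}{2}\sum_\bk(-f_0')\sum_{l,\,\zeta=\pm1}
\frac{\zeta\,(\Gamma_1+\Gamma_{l-\zeta})\,
L_{\zeta l}[b_l/\Gamma_l]\;L_{\zeta l}[(\Gamma_l-\Gamma_1)b_l]}
{(\omega^2+\Gamma_1^2)(\omega^2+\Gamma_{l-\zeta}^2)}\:,
\end{equation}
where $L_j=d/dk+j/k$ and $f_0'$ is the energy derivative of the equilibrium
distribution.

Let the density matrix be $f_\bk+{\bf S}_\bk\cdot\bsig$. Only the precession
changes the total spin, so that
\[
\dot S=2\sum_\bk({\bf h}\times{\bf S}_\bk)_z
=2\,{\rm Im}\sum_\bk h_-S_{\bk,+}\:.
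\]
We need ${\bf S}_\bk$ to first order in ${\bf h}$. In this order each term
$h_\alpha\sigma_\alpha$ acts separately and conserves $\sigma_\alpha$. Hence
$S_{\bk,\alpha}=\partial f/\partial\xi$ at $\xi=0$, where $f$ is the
distribution of spinless particles with dispersion
$E=\varepsilon+\xi h_\alpha$. It obeys
\begin{equation}\label{kin}
\partial_tf+\bF\cdot\nabla f+C_Ef=0\:,\qquad
C_Ef=\sum_{\bk'}W\,\delta(E_\bk-E_{\bk'})(f_\bk-f_{\bk'})\:,
\end{equation}
with $\nabla=\partial/\partial\bk$. We write $C$ for $C_E$ at $\xi=0$ and omit
the index $\alpha$.

Since $W$ depends only on the momentum transfer, $C_E\nabla E$ is the gradient
of $\sum_{\bf q}W(q)\,\Theta(E_\bk-E_{\bk+{\bf q}})$, where $\Theta$ is the
step function. The $\xi$-derivative of this sum is $Ch$. To first order in
$\xi$, therefore, $C_E\nabla E=\Gamma_1\nabla\varepsilon+\xi\nabla(Ch)$.
Regarding $\Gamma_1$ as a function of energy, we can rewrite this as
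\begin{equation}\label{id}
C_E\nabla E=\Gamma_1(E)\nabla E+\xi\,\nabla[(C-\Gamma_1)h]\:.
\end{equation}
The operator $C_E$ commutes with functions of $E$. By Eq.~(\ref{id}), the
solution of Eq.~(\ref{kin}) linear in $\bF$ is
$-f_0'(E)\,[\bp(E)\cdot\nabla E-\xi r]$, where
\begin{equation}\label{pr}
(\partial_t+\Gamma_1)\,\bp=\bF\:,\qquad
(\partial_t+C)\,r=\bp\cdot\nabla[(C-\Gamma_1)h]\:.
\end{equation}
Its $\xi$-derivative is the oscillating spin distribution
\begin{equation}\label{S1}
S^{(1)}_\bk=-\nabla\cdot(f_0'\,\bp\,h)+f_0'\,r\:.
\end{equation}

Next we average Eq.~(\ref{kin}) over time, which is denoted by a bar, and
differentiate it with respect to $\xi$. For circular polarization $\bar f$ is
isotropic at $\xi=0$. The identity $C_E\bar f(E)=0$ then gives
$(\partial_\xi C_E)\bar f=-C(h\bar f')$, so that
\[
\bar S_\bk=h\bar f'-C^{-1}\,\overline{\bF\cdot\nabla S^{(1)}_\bk}\:.
\]
Here $C^{-1}$ acts on an odd function of $\bk$ and is well defined. The first
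term is parallel to ${\bf h}$ and exerts no torque. The weak isotropic energy
relaxation that keeps $\bar f$ stationary adds only real multiples of each
harmonic of $h$, which give no net torque either. Integration by parts yields
\begin{equation}\label{torque}
\dot S=2\,{\rm Im}\sum_\bk\overline{(\bF\cdot\nabla g)\,S^{(1)}_{\bk,+}}\:,
\qquad g=C^{-1}h_-\:.
\end{equation}

The symmetric part of $\overline{p_iF_j}$ is proportional to $\delta_{ij}$.
The first term of Eq.~(\ref{S1}) therefore contributes
${\rm Im}\sum_\bk f_0'\,\overline{\bp\cdot\bF}\,h_+\nabla^2g$. This vanishes
because the sum is real for each harmonic. For the second term we shift the
origin of time so that $F_\pm=Fe^{\pm i\omega t}$ and use
\begin{equation}\label{ladder}
\bF\cdot\nabla\left(b\,e^{il\varphi}\right)
=\frac F2\sum_{\zeta=\pm1}e^{i\zeta\omega t+i(l-\zeta)\varphi}\,
L_{\zeta l}[b]\:.
\end{equation}
Equations~(\ref{pr}) then give
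\[
r_+=\frac F2\sum_{l,\zeta}
\frac{e^{i\zeta\omega t+i(l-\zeta)\varphi+i\chi_l}\,
L_{\zeta l}[(\Gamma_l-\Gamma_1)b_l]}
{(\Gamma_1+i\zeta\omega)(\Gamma_{l-\zeta}+i\zeta\omega)}\:.
\]
The factor $\bF\cdot\nabla g$ follows from the complex conjugate of
Eq.~(\ref{ladder}) with $b=b_l/\Gamma_l$. Substituting both into
Eq.~(\ref{torque}) and averaging over $t$ and $\varphi$, we arrive at
Eq.~(\ref{imp}).

The factor $\Gamma_l-\Gamma_1$ shows that the effect needs both a harmonic
with $|l|\geq3$ and angle-dependent scattering. A similar sensitivity is known
for the spin Hall conductivity~\cite{Shytov}. The absence of the $k$-linear
terms agrees with their being a pure gauge in first order~\cite{Aleiner}. In
particular, the net rate vanishes in this order for the model of
Refs.~\cite{Edelstein,Hasan}. This is compatible with the stationary spin
obtained there: without energy relaxation each energy shell has its own spin
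lifetime, and a source with zero total can still leave a net spin.

For small-angle scattering by remote impurities,
$\Gamma_l=l^2\Gamma_1\propto k^{-3}$. With $b_3\propto k^3$ one finds
$L_{\pm3}[b_3/\Gamma_3]=(6\pm3)b_3/(9\Gamma_1k)$ and
$L_{\pm3}[8\Gamma_1b_3]=\pm24\Gamma_1b_3/k$. Dividing Eq.~(\ref{imp}) by the
Drude rate $n_sF^2\Gamma_1/[m\omega(\omega^2+\Gamma_1^2)]$ gives, for a
degenerate gas,
\begin{equation}\label{simp}
s=\left(\frac{\Delta}{2E_F}\right)^2
\left[\frac{15\,\omega^2\tau_p^2}{\omega^2\tau_p^2+16}
+\frac{17\,\omega^2\tau_p^2}{\omega^2\tau_p^2+256}\right]\:,
\qquad \Delta=2b_3(k_F)\:.
\end{equation}
Holes with $\Delta/E_F=0.1$ have $s\approx0.02$ at $\omega\tau_p=4$. At large
$\omega\tau_p$ the result tends to $8(\Delta/E_F)^2$, which is about $10^{-5}$
for the GaAs electrons considered above. Thus, once the cubic splitting is
included, Drude processes within a single subband also orient spins, and they
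can exceed the valence-band contribution estimated in Ref.~\cite{T03}.\\

In conclusion, a small spin yield is not an intrinsic property of
intra-subband absorption. In a clean QW, to leading order in the spin
splitting, all of this absorption is accompanied by spin flips. The yield is
one spin per photon for heavy holes at any interaction strength, and it tends
to the same value for weakly interacting degenerate electrons. Strong
radiation drives the spin chemical potential of holes to $2\hbar\omega$.
Disorder lowers the yield according to Eq.~(\ref{real}) when carrier-carrier
collisions dominate, and Eq.~(\ref{imp}) gives the generation rate when
defects dominate.

\end{document}
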